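\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\RR{{\mathbb R}}
\def\Om{\Omega}

\title{A short proof of the Bekenstein-type bound in QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo has shown that, for a vector state localized in a region of width $2R$,
the relative entropy with respect to the vacuum in that region is at most
$2\pi R$ times the energy. We derive this theorem, in its full generality, from
locality and the spectrum condition by one application of the maximum principle
on a strip. Borchers' theorem is not used, and the only modular theory in the
estimate is the definition of the modular operator.
\end{abstract}

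\section{Introduction}
The inequality $S\leq 2\pi RE$ between the entropy, the size and the energy of a
physical system was proposed by Bekenstein \cite{B81} on the grounds of black
hole thermodynamics. In Quantum Field Theory, Casini \cite{Ca08} interpreted it
as the positivity of a relative entropy. In 2024, Longo \cite{L25} proved that
the relative entropy itself obeys such a bound:
\begin{equation}\label{bound}
S(\xi|\!|\Om)_{\A(B)}\leq 2\pi R\,(\xi,P\xi)\, .
\end{equation}
Here $\A$ is a wedge dual, translation covariant net with vacuum $\Om$ and
Hamiltonian $P$, and $\xi$ is a unit vector localized in a region $B$ of width
$2R$.

We know of two model-independent proofs. The one in \cite{L25} differentiates the
inequality $e^{-2R\tan(\pi t)P}\leq\Delta_B^{t}$, $0<t<1/2$, of Buchholz,
D'Antoni and Longo \cite{BDL90,BDL07} for the local modular operator. This
inequality is in turn obtained from Borchers' theorem \cite{Bo92}, the analytic
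family of contractions attached to an inclusion of standard subspaces, a spectral
splitting for the modular operator of an intermediate wedge, and a tensor power
argument that removes a factor $2$. The proof by Hollands and Longo \cite{HL}
combines Borchers' theorem, Connes cocycles and a Leibniz rule for unitary
families to get a sum rule for four wedge entropies. It also covers approximately
localized states, but it assumes that $\xi\in D(P)$ and that the wedge entropies
are finite. For Klein--Gordon wave packets, where these entropies are explicit, a
direct computation is given in \cite{HLM}.

Our purpose is to prove \eqref{bound} directly, with no wedge modular operators
and no additional hypothesis. Let $\Delta$ be the modular operator of a region of
width $2R$, and $U$ the translations. By unitarity, $(\eta,U(x)\zeta)$ is bounded
by $\|\eta\|\,\|\zeta\|$. By locality, it is also bounded by
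$\|\Delta^{1/2}\eta\|\,\|\Delta^{1/2}\zeta\|$ as soon as $x$ moves the region
into its causal complement. The spectrum condition allows us to interpolate
between these two bounds, and the outcome is
\begin{equation}\label{key0}
1-\Delta^t\leq 2\pi R\,t\,P\, ,\qquad 0<t<1\, ,
\end{equation}
as forms on $D(\Delta^{1/2})$. Dividing by $t$ and letting $t\to0^+$ gives
\eqref{bound}.

The ingredients have precedents. Complex translations are placed between powers
of a modular operator in the proofs of Borchers' theorem \cite{Bo92,F98}, and the
interpolation scheme is Stein's \cite{St56}. Our path of translations is the one
that arises in \cite[App.~A]{L25} and \cite[Sect.~3.1]{HL} as a product of the
modular groups of two wedges. The observation made here is that this
identification is unnecessary: it suffices that locality holds along one edge of
the strip. The passage from the entropy to $\Delta$ follows \cite{L25}, and we
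include its proof.

Apart from the spectral theorem and the definitions recalled below, we use two
textbook facts: relative entropy does not increase under restriction to a von
Neumann subalgebra \cite[Ch.~5]{OP}; and a bounded continuous function on a
closed strip, holomorphic inside, is bounded by the supremum of its modulus on
the boundary \cite[Thm.~12.8]{Ru}.

\section{Preliminaries}
In this section, $M$ is a von Neumann algebra on a Hilbert space $\H$, and $\Om$
is a unit vector which is cyclic for $M'$, hence separating for $M$. Scalar
products are linear in the second entry.

\subsection{Entropy of a localized vector}
We do not assume that $\Om$ is cyclic for $M$. The algebra $M$ acts faithfully on
$\H_0=\overline{M\Om}$, with $\Om$ cyclic and separating, and all modular
operators are taken on $\H_0$. Let $S_\Om$ be the closure of
$a\Om\mapsto a^*\Om$, $a\in M$, and $\Delta=S_\Om^*S_\Om$. Thus $\Delta$ is
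positive, selfadjoint and injective, $M\Om$ is a core for $\Delta^{1/2}$, and
\begin{equation}\label{Delta}
\|\Delta^{1/2}a\Om\|=\|a^*\Om\|\, ,\qquad a\in M\, .
\end{equation}
Let $\xi$ be a unit vector with $\overline{M\xi}=\H_0$, and $e\in M$ the support
of the state $(\xi,\cdot\,\xi)$ of $M$. Let $S_{\Om,\xi}$ be the closure of
$a\xi\mapsto ea^*\Om$, $a\in M$. Araki's {\it relative entropy} \cite{Ar77,OP}
between the states of $M$ given by $\xi$ and $\Om$ is
\begin{equation}\label{Araki}
S(\xi|\!|\Om)_M=-\int\log\lambda\,d\mu(\lambda)\, ,
\end{equation}
where $\mu$ is the spectral measure of $S_{\Om,\xi}^*S_{\Om,\xi}$ in the vector
$\xi$.

The next lemma is known, see \cite[Sect.~2.3]{L25}; the limit formula goes back
to Uhlmann \cite{U77}.

\begin{lemma}\label{ent}
If the vectors $\xi\in\H$ and $\Om$ give the same state on $M'$, then
$\xi\in M\Om$ and
\[
S(\xi|\!|\Om)_M=\lim_{t\to0^+}\frac{1-\|\Delta^{t/2}\xi\|^2}{t}\, ,
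\]
the value $+\infty$ being allowed.
\end{lemma}

\begin{proof}
The map $a'\Om\mapsto a'\xi$, $a'\in M'$, extends to an isometry $v$ of $\H$
that commutes with $M'$. So $v\in M$, $\xi=v\Om$ and $\Om=v^*\xi$; in particular
$M\xi=M\Om$. Since $\Om$ is separating, $a\in M$ annihilates $\xi$ iff $av=0$,
so $e=vv^*$. Therefore
\[
S_{\Om,\xi}\,a\xi=v(av)^*\Om=vS_\Om\,a\xi\, ,\qquad a\in M\, .
\]
As $v$ is isometric, $S_{\Om,\xi}=vS_\Om$ and
$S_{\Om,\xi}^*S_{\Om,\xi}=\Delta$. When $t$ decreases from $1$ to $0$, the
function $(1-\lambda^t)/t$ increases from $1-\lambda$, which is $\mu$-integrable
by \eqref{Delta}, to $-\log\lambda$. The formula follows from \eqref{Araki} by
monotone convergence.
\end{proof}

\subsection{Modular operator and energy}
Let $U$ be a {\it positive energy} unitary representation of $\RR^2$ on $\H$,
namely
\[
U(x)=\int e^{i(x_0p_0-x_1p_1)}\,dE(p)\, ,
\]
with the spectral measure $E$ supported in the cone $p_\pm:=p_0\pm p_1\geq0$.
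The Hamiltonian is $P=\int p_0\,dE(p)$, and we set
$(\xi,P\xi)=\int p_0\,d(\xi,E(p)\xi)\in[0,\infty]$ for every $\xi\in\H$.

\begin{proposition}\label{key}
Suppose that $U$ fixes $\Om$ and that, for some $R>0$,
\begin{equation}\label{loc}
U(x)MU(x)^*\subset M'\quad\text{whenever}\quad x_1>2R+|x_0|\, .
\end{equation}
Then, for all $\xi\in D(\Delta^{1/2})$ and $0<t<1$,
\[
\|\xi\|^2-\|\Delta^{t/2}\xi\|^2\leq 2\pi R\,t\,(\xi,P\xi)\, .
\]
\end{proposition}

\begin{proof}
Let $x_1>2R+|x_0|$ and $a,b\in M$. Since $a^*$ commutes with $U(x)bU(x)^*$, we
have $(a\Om,U(x)b\Om)=(U(x)b^*\Om,a^*\Om)$. By the Schwarz inequality and
\eqref{Delta}, and because $M\Om$ is a core,
\begin{equation}\label{edge}
|(\eta,U(x)\zeta)|\leq\|\Delta^{1/2}\eta\|\,\|\Delta^{1/2}\zeta\|\, ,
\qquad\eta,\zeta\in D(\Delta^{1/2})\, .
\end{equation}

On the strip $0\leq\Re z\leq1$, define
\[
V(z)=\int e^{i\theta(z,p)}\,dE(p)\, ,\qquad
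\theta(z,p)=R(e^{i\pi z}-1)\,p_++R(1-e^{-i\pi z})\,p_-\, .
\]
The coefficients of $p_+$ and $p_-$ have non-negative imaginary part. So
$\|V(z)\|\leq1$, and $V$ is strongly continuous on the strip and holomorphic
inside. On the right edge,
\[
V(1+is)=U\big(2R\sinh\pi s,\;2R+2R\cosh\pi s\big)\, ,\qquad s\in\RR\, ,
\]
which is a translation to which \eqref{edge} applies.

Fix $t$, put $\xi_n=\chi_{[1/n,n]}(\Delta)\xi$, and consider
\[
F(z)=\big(\Delta^{(t-\bar z)/2}\xi_n\, ,\,V(z)\,\Delta^{(t-z)/2}\xi_n\big)\, .
\]
Thanks to the spectral cutoff, $F$ is bounded and continuous on the strip and
holomorphic inside. We have $|F(z)|\leq\|\Delta^{t/2}\xi_n\|^2$ on both edges:
for $\Re z=0$ because $\|V(z)\|\leq1$, and for $\Re z=1$ by \eqref{edge}. By the
maximum principle, the same bound holds for $F(t)=(\xi_n,V(t)\xi_n)$. Letting
$n\to\infty$, we get
\[
|(\xi,V(t)\xi)|\leq\|\Delta^{t/2}\xi\|^2\, .
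\]

Finally, $|1-e^{iw}|\leq|w|$ if $\Im w\geq0$. Using this twice,
\[
|1-e^{i\theta(t,p)}|\leq|\theta(t,p)|\leq\pi R\,t\,(p_++p_-)=2\pi R\,t\,p_0\, .
\]
Therefore
\[
\|\xi\|^2-\|\Delta^{t/2}\xi\|^2\leq\big|\big(\xi,(1-V(t))\xi\big)\big|
\leq2\pi R\,t\,(\xi,P\xi)\, .\qedhere
\]
\end{proof}

\section{The entropy/energy bound}
The setting is that of \cite[Sect.~3]{L25}. A {\it net} $\A$ assigns, in an
inclusion preserving way, a von Neumann algebra $\A(O)$ on $\H$ to each open
double cone $O$ of the Minkowski spacetime $\RR^{1+d}$. For an arbitrary region
$B$, the algebra $\A(B)$ is generated by the $\A(O)$ with $O\subset B$, and $B'$
is the interior of the causal complement of $B$. The {\it wedges} are the regions
\[
W_a=\{x:x_1>a+|x_0|\}\, ,\qquad W'_a=\{x:x_1<a-|x_0|\}\, ,\qquad a\in\RR\, ,
\]
and their images under translations and space rotations.

The net is {\it translation covariant} if $U(x)\A(O)U(x)^*=\A(O+x)$ for a unitary
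representation $U$ of $\RR^{1+d}$ with spectrum in the closed forward light cone,
and $U$ fixes a unit vector $\Om$ that is cyclic for every wedge algebra. It is
{\it wedge dual} if $\A(W)'=\A(W')$ for all wedges $W$.

A unit vector is {\it localized in $B$} if it gives the same state as $\Om$ on
$\A(B')$. The region $B$ has {\it width} at most $2R$ if, for a suitable choice
of the origin and of the space axes, it lies in the tube $|x_0|+|x_1|\leq R$.

\begin{theorem}[Longo \cite{L25}]\label{main}
Suppose that the net $\A$ is translation covariant and wedge dual, with
Hamiltonian $P$, and that the region $B$ has width at most $2R$, $R>0$. Every
unit vector $\xi$ localized in $B$ satisfies
\[
S(\xi|\!|\Om)_{\A(B)}\leq2\pi R\,(\xi,P\xi)\, .
\]
\end{theorem}

\begin{proof}
Choose coordinates so that $B$ lies in the tube $|x_0|+|x_1|\leq R$; this does
not affect $P$. The interior of the tube is $W_{-R}\cap W'_R$, so $\A(B)$ is
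contained in
\[
M=\A(W_{-R})\cap\A(W'_R)\, .
\]
By wedge duality,
\[
M'=\A(W'_{-R})\vee\A(W_R)\subset\A(B')\, .
\]
Thus $\Om$ is cyclic for $M'$, and $\xi$ and $\Om$ give the same state on $M'$.

Restrict $U$ to the $x_0x_1$-plane, where it has positive energy. If
$x_1>2R+|x_0|$, then $W_{-R}+x\subset W_R$, so
$U(x)MU(x)^*\subset\A(W_R)\subset M'$; that is, \eqref{loc} holds. The
monotonicity of the relative entropy, Lemma \ref{ent} and Proposition \ref{key}
now give
\[
S(\xi|\!|\Om)_{\A(B)}\leq S(\xi|\!|\Om)_M
=\lim_{t\to0^+}\frac{1-\|\Delta^{t/2}\xi\|^2}{t}
\leq2\pi R\,(\xi,P\xi)\, .\qedhere
\]
\end{proof}

The entropy in the theorem depends only on the state that $\xi$ induces on
$\A(B)$. So $(\xi,P\xi)$ may be replaced by a local energy of this state, the
infimum of $(\eta,P\eta)$ over the vectors $\eta$ localized in $B$ that induce
it.

\section{Final comments}
Proposition \ref{key} involves locality but no duality. Suppose only that
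$\A(W')\subset\A(W)'$ for all wedges, and that $\xi$ agrees with the vacuum on
the whole commutant $\A(B)'$. Then Lemma \ref{ent} and Proposition \ref{key}
apply to $M=\A(B)$ and give the same bound. This is the variant mentioned in the
introduction of \cite{L25}.

The algebra structure enters Proposition \ref{key} only through \eqref{edge}. Let
$H\subset\H$ be a closed, real linear subspace with $H\cap iH=\{0\}$ and Tomita
operator $S_H$. If $U(x)H$ lies in the symplectic complement of $H$, then
$(\eta,U(x)\zeta)=(U(x)S_H\zeta,S_H\eta)$ for $\eta,\zeta\in H$, hence on $H+iH$
by sesquilinearity. So \eqref{edge} holds, and the proposition extends, with the
same proof, to the local nets of real subspaces considered in \cite{L25,HLM}.

We have not reproved the exponential inequality of \cite{BDL90,BDL07}, which is
used in the study of nuclearity. The entropy bound depends only on its first
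order at $t=0$, and this is what \eqref{key0} provides.

\end{document}
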